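\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Limit cycles and tori in scale-invariant quantum theories}
\vskip.4in
\begin{center}
{\bf Abstract}
\vskip.1in
\parbox{13cm}{\small
G{\l}azek and Wilson found a renormalization group limit cycle in a soluble matrix model and asked whether such behavior is common. We answer this question for the Hamiltonians that share the scaling and the logarithmic divergence of their model, allowing several channels, discrete or continuous energies, and further interactions of any strength that fall off as a power of the energy ratio. For generic regulators, a finite matrix of running couplings removes the cutoff in the norm resolvent sense. Every trajectory approaches a fixed point, a cycle, or a quasi-periodic torus, so that chaos does not occur. A fixed point exists if and only if an explicit symbol has a constant number of negative eigenvalues. In a single channel, any imaginary part of the divergent coupling excludes fixed points, whatever the other interactions are. Every period and every torus dimension occurs, and the symbol also gives the number of bound states per cycle.}
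\end{center}

\section{Introduction}
\label{sec:intro}

Wilson pointed out in 1971 that a renormalization group (RG) trajectory can approach a closed orbit \cite{W71}. A Hamiltonian with this property was written down by G{\l}azek and Wilson in 1993 \cite{GW93}, and in 1999 Bedaque, Hammer, and van Kolck found a cycle in the three-body problem \cite{BHK}. In 2002, G{\l}azek and Wilson reduced their model to a matrix with two couplings, $g$ and $h$, and solved its RG recursion \cite{GW02}. They saw numerically one bound state in each cycle, and they asked whether cycles are common among renormalized quantum theories. Their later study \cite{GW04} gave the irrelevant operators and the eigenvalue condition of the same matrix, whose interaction also underlies the Russian doll model \cite{LRS,LG}. These solutions use the fact that eliminating a state changes only $g$. A generic additional interaction destroys this property.

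More is known in neighboring settings. In 2018, Brattan, Ovdat, and Akkermans derived a matrix flow equation for the boundary conditions of scale-invariant ordinary differential operators \cite{BOA}. Solving it numerically, they found fixed points, cycles, and tori, and related them to the zero-energy exponents. In 2020, Derezi\'nski and Grocholski proved strong resolvent convergence for the $1/r^2$ potential with a momentum cutoff \cite{DG}. In 2021, Krainer described the extensions of scale-invariant symmetric operators and, for differential operators of Fuchs type, expressed the signature of the boundary form by a spectral flow \cite{Kr}. In 2025, Chen et al.\ showed that the single three-body coupling runs by a M\"obius law for general separable regulators \cite{Chen}. To our knowledge, the limit of infinite cutoff has not been controlled, nor its possible behaviors classified, for a general class of nonlocal Hamiltonians. This is done here.

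Let each energy shell $n\in\mathbb Z$ carry a copy of a separable Hilbert space $\cal K$. The kinetic energy in shell $n$ is $E_n=b^nE_0$, where $b>1$ and $E_0$ is bounded, positive, and boundedly invertible. We consider
\be
H_{mn}=E_m^{1/2}\left[\delta_{mn}-g-ih\,\sgn(m-n)+r_{m-n}\right]E_n^{1/2},
\qquad m,n\le N,
\label{H}
\ee
with cutoff $\Lambda=b^N$. Here $g$ and $h$ are Hermitian operators of finite rank on $\cal K$. The $r_k=r_{-k}^*$ are compact, and $\|r_k\|\le c\,e^{-\epsilon|k|}$ for some $\epsilon>0$. No coupling is assumed small. For finite-dimensional $\cal K$, this is the most general Hamiltonian that scales by $b$ under a shift of shells and whose bracket approaches limits far from the diagonal with power corrections in the energy ratio. The model of Ref.~\cite{GW02} has ${\cal K}=\mathbb C$ and $r=0$.

The results are expressed through the symbol
\be
a(\theta)=1+h\cot(\theta/2)+\sum_k r_ke^{ik\theta},\qquad 0<\theta<2\pi ,
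\label{a}
\ee
and the number $\nu(\theta)$ of its negative eigenvalues. We assume that $a(\theta)$ is invertible for at least one $\theta$.

We also allow a regulator. Write $-g-ih=\beta\alpha^*$ with injective maps $\alpha,\beta:\mathbb C^\rho\to\cal K$, where $\rho\ge0$ is the rank. For a state $\psi$, put
\be
\phi_n=E_n^{1/2}\psi_n,\qquad \sigma_n=\sum_{j\le n}\alpha^*\phi_j,\qquad v_n=(\phi_n,\sigma_n).
\label{sigma}
\ee
The operator $H_N(\gamma)$ is obtained by adding to the quadratic form of Eq.~(\ref{H}) the terms
\be
\sum_{m,n\le N}v_m^*\,C_{m-N,\,n-N}\,v_n+\xi^*\gamma\,\xi .
\label{ct}
\ee
The regulator $C$ is Hermitian, with compact blocks obeying $\|C_{mn}\|\le c\,e^{\epsilon(m+n)}$. The sharp cutoff is $C=0$. The second term is the counterterm: $\gamma$ is a Hermitian $d\times d$ matrix, and $\xi\in\mathbb C^d$ consists of fixed linear functionals of the $v_n$ in the top few shells. Both $d$ and $\xi$ will be determined below. The operator $H_N(\gamma)$ is bounded and self-adjoint on the range of the projector $P_N$ on shells $n\le N$, and its interaction is compact.

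We call $C$ admissible if it binds no zero-energy solution to the cutoff, in a sense made precise below. This condition is open and dense. For a sharp cutoff in a single channel it always holds. We prove the following for admissible $C$.

(i) There are distinct self-adjoint Hamiltonians $H[L]$ without cutoff, labeled by the points $L$ of a manifold diffeomorphic to $U(d)$, and there are maps $L(\gamma)$ and $S$ such that, for non-real $z$,
\be
\left\|(H_N(\gamma)-z)^{-1}P_N-(H[S^NL(\gamma)]-z)^{-1}\right\|\le c\,\Lambda^{-\kappa}.
\label{main}
\ee
The constants $c$ and $\kappa>0$ do not depend on $N$ or $\gamma$. The family $H[L]$ and the RG transformation $S$ do not depend on the regulator.

(ii) Up to corrections $O(1/\ln\Lambda)$, every trajectory $S^NL$ is a rotation on a group $\mathbb T^k\times\mathbb Z_p$. Every such group occurs already for ${\cal K}=\mathbb C$.

(iii) $S$ has a fixed point if and only if $\nu(\theta)$ is constant apart from finitely many angles. For ${\cal K}=\mathbb C$ and $h\ne0$ there is no fixed point, whatever $g$ and the $r_k$ are.

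(iv) The mean number of bound states per shell is
\be
\bar\nu=\frac1{2\pi}\int_0^{2\pi}\nu(\theta)\,d\theta .
\label{nubar}
\ee
If $H_N(\gamma)$ approaches a cycle of $p$ steps, each cycle contains exactly $p\bar\nu$ bound states.

Several tools are borrowed. The weighted spaces and the joining of two half-line problems are adapted from elliptic theory on cylinders \cite{LM,CLM}. The signature calculation is an instance of the sign characteristic \cite{GLR} and parallels Ref.~\cite{Kr}. The linear dependence of zero-energy solutions on a separable counterterm is used for one coupling in Ref.~\cite{Chen}. Counting bound states by a symbol follows Sobolev's treatment of the Efimov effect \cite{Sob}.

Section \ref{sec:rgt} derives the general statements. Section \ref{sec:ex} finds the exact limit set in a single channel, realizes all the groups in (ii), and treats continuous energies. Section \ref{sec:c} discusses the scope of the results.

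\section{Renormalization group trajectories}
\label{sec:rgt}

{\it Local form of the equations.} The terms $g$ and $h$ couple arbitrarily distant shells. They become local if $\sigma_n$ and $\tau_n=\sum_{j\ge n}\beta^*\phi_j$ are treated as independent unknowns. For $y_n=(\phi_n,\sigma_n,\tau_n)$, $n\in\mathbb Z$, define
\be
(Ty)_n=\begin{pmatrix}
(1+g)\phi_n+\sum_jr_{n-j}\phi_j+\beta\sigma_n+\alpha\tau_n\\
\beta^*\phi_n-\tau_n+\tau_{n+1}\\
\alpha^*\phi_n-\sigma_n+\sigma_{n-1}
\end{pmatrix}.
\label{T}
\ee
When $\sigma$ and $\tau$ are the stated sums, the last two rows vanish and the first reproduces the bracket in Eq.~(\ref{H}). The matrix $T$ is Hermitian, the blocks of $T-1$ are compact, and $T$ commutes with the shift $(Sy)_n=y_{n-1}$.

On $\hat y(\theta)=\sum_ny_nw^n$, with $w=e^{i\theta}$, it acts as multiplication by
\be
T(\theta)=\begin{pmatrix}1+g+\hat r(\theta)&\beta&\alpha\\ \beta^*&0&w^{-1}-1\\ \alpha^*&w-1&0\end{pmatrix}.
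\ee
For $0<\theta<2\pi$, the lower right block has $\rho$ eigenvalues of each sign. Its Schur complement is $a(\theta)$, since $2/(1-w)=1+i\cot(\theta/2)$. Hence $T(\theta)$ is invertible together with $a(\theta)$ and has $\nu(\theta)+\rho$ negative eigenvalues.

An analytic family of the form identity plus compact, invertible at one point, is invertible off a discrete set \cite{RS}. Thus $T(\theta)$ is singular at only finitely many real angles $\theta_j$ modulo $2\pi$. Fix $\delta>0$ such that $2\delta<\min(\epsilon,\ln b)$ and $T(\theta)$ is invertible for $0<|{\rm Im}\,\theta|\le\delta$. Let $\ell_\pm$ be the mutually dual spaces with norms
\[
\|y\|_\pm^2=\sum_ne^{\pm2\delta n}\|y_n\|^2 .
\]
On $\ell_\pm$, the operator $T$ has a bounded inverse $R_\pm$, given by $T(\theta)^{-1}$ on the line ${\rm Im}\,\theta=\mp\delta$, and $R_+^*=R_-$.

\medskip
{\it Zero-energy solutions.} Let $X$ be the space of polynomially bounded solutions of $Tx=0$. For $f\in\ell_+\cap\ell_-$, shifting the contour gives
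\be
(\Delta f)_n\equiv(R_-f-R_+f)_n=-i\sum_j\Res_{\theta_j}e^{-in\theta}\,T(\theta)^{-1}\hat f(\theta),
\label{Delta}
\ee
so that $\Delta f\in X$. Let $\Theta$ project on $n\ge1$, and let $\Theta'=1-\Theta$. For $x\in X$, the source $f=T\Theta x=-T\Theta'x$ lies in $\ell_+\cap\ell_-$. It has $R_-f=\Theta x$ and $R_+f=-\Theta'x$, so $\Delta f=x$. Therefore $X$ is the range of $\Delta$. It is the direct sum of spaces $X_j$ whose elements are $e^{-in\theta_j}$ times polynomials in $n$. On $X_j$, the only eigenvalue of $S$ is $e^{i\theta_j}$.

The flux of probability through the shells is the form
\be
[\Delta f,\Delta f']=i\la\Delta f,f'\ra=-i\la f,\Delta f'\ra
=-\sum_j\Res_{\theta_j}\hat f(\bar\theta)^*\,T(\theta)^{-1}\hat f'(\theta).
\label{flux}
\ee
The two middle expressions show that it is well defined on $X$, Hermitian, nondegenerate, and invariant under $S$. Taking $f'=T\Theta x'$ and using $T\Theta'x=-T\Theta x$, one obtains
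\be
[x,x']=i\la\Theta x,T\Theta x'\ra-i\la T\Theta x,\Theta x'\ra .
\label{flux2}
\ee
Replacing $\Theta$ by $\Theta'$ reverses the sign of the right side.

We need the signature of the flux on $X_j$. By Rellich's theorem \cite{Kato}, the finitely many eigenvalues $\lambda_l(\theta)$ of $T(\theta)$ that vanish at $\theta_j$, and their orthonormal eigenvectors $e_l(\theta)$, can be chosen analytic. Write $\lambda_l=c_l(\theta-\theta_j)^{k_l}+\dots$ with $c_l\ne0$. Up to an analytic term,
\[
T(\theta)^{-1}=\sum_le_l(\theta)e_l(\bar\theta)^*/\lambda_l(\theta).
\]
The Taylor coefficients of $e_l(\bar\theta)^*\hat f(\theta)$ of orders $0,\dots,k_l-1$ determine the $X_j$ component of $\Delta f$ and are determined by it. They can be prescribed freely by polynomial interpolation, so they are coordinates on $X$. In particular, $X$ has finite dimension.

In these coordinates, Eq.~(\ref{flux}) splits into one $k_l\times k_l$ block for each $j$ and $l$. The block has $-1/c_l$ on its antidiagonal and zeros on one side of it. The remaining entries can be scaled to zero without changing the determinant. The signature of the block is therefore $0$ for even $k_l$ and $-\sgn c_l$ for odd $k_l$. This is the contribution of $\lambda_l$ to the jump in the number of negative eigenvalues, and so
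\be
{\rm signature}(X_j)=\nu(\theta_j+0)-\nu(\theta_j-0),
\label{sig}
\ee
with angles understood modulo $2\pi$.

\medskip
{\it Two half-lines.} Merge all shells $n\le0$ into one site, numbered $0$, with variable $y_0=(\psi_n)_{n\le0}$. This variable determines $v_n$ for $n\le0$. Let $A$ be the Hermitian matrix on sites $n\ge0$ in which $A_{00}$ is Eq.~(\ref{H}) with $N=0$, $A_{mn}=T_{mn}$ for $m,n\ge1$, and
\[
A_{m0}\,y_0=\Big(\sum_{n\le0}r_{m-n}\phi_n,\ 0,\ \delta_{m1}\sigma_0\Big).
\]
Let $Qy$ be the physical state, equal to $y_0$ on shells $n\le0$ and to $E_n^{-1/2}\phi_n$ on shells $n\ge1$. Then $\|Qy\|\le c\|y\|_-$. The low-energy end and the cutoff end are described by
\be
M(z)=A-zQ^*Q\quad(n\ge0),\qquad B=\Theta'T\Theta'+C\quad(n\le0).
\ee
In $B$ the cutoff has been shifted to $0$ and no shells are merged.

Let $M_N$ be $M(z)$ restricted to sites $0,\dots,N$, with the form (\ref{ct}) added. If the $\sigma$ components of $y$ and $y'$ obey Eq.~(\ref{sigma}), then $\tau$ and $\tau'$ drop out, and substitution gives
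\be
\la y',M_Ny\ra=\la Qy',(H_N(\gamma)-z)Qy\ra .
\label{form}
\ee
The third rows of the equation $M_Ny=P_NQ^*\chi$ enforce Eq.~(\ref{sigma}). Any solution of this equation thus has $Qy=(H_N(\gamma)-z)^{-1}P_N\chi$.

Three properties of $M(z)$ will be used, for non-real $z$. They rest on the fact that $K=M(z)-\Theta T\Theta$ maps $\ell_-$ boundedly into $\ell_+$.

First, $M(z)$ is Fredholm on $\ell_+$. The corners $\Theta T\Theta'$ and $\Theta'T\Theta$ are compact, and $T$ is invertible, so both $\Theta T\Theta$ and $\Theta'T\Theta'$ are Fredholm. Let $Z$ be the invertible diagonal operator that acts as $E_n-z$ on the components of $y_0$, as $1-zE_n^{-1}$ on $\phi_n$ for $n\ge1$, and as $1$ on $\sigma$ and $\tau$. Its blocks tend to $1$, so $(Z-1)\Theta(T-1)\Theta$ is compact. Hence $M(z)$ equals $Z(1\oplus\Theta T\Theta)$ plus a compact operator.

Second, suppose $y\in\ell_-$ and $M(z)y\in\ell_+$. Then $f=T\Theta y$ lies in $\ell_+\cap\ell_-$, and $\Theta y=R_-f=\Delta f+R_+f$. Consequently
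\[
y=\Theta x+u,\qquad x\in X,\quad u\in\ell_+ ,
\]
with $\|x\|+\|u\|_+\le c(\|y\|_-+\|M(z)y\|_+)$ for any fixed norm on $X$. We call $x$ the asymptote of $y$. It is unique, because no nonzero element of $X$ decays. For two vectors of this form, Eq.~(\ref{flux2}) gives Green's identity,
\be
i\la y,M(z)y'\ra-i\la M(\bar z)y,y'\ra=[x,x'],
\label{green}
\ee
since all terms containing $K$, $u$, or $u'$ cancel. It holds for real $z$ as well.

Third, let $W(z)\subset X$ consist of the asymptotes of the null vectors of $M(z)$ in $\ell_-$. One has $x\in W(z)$ exactly when $M(z)\Theta x\in M(z)\ell_+$. This range is closed, so it is the annihilator of the null space of $M(\bar z)$ in $\ell_-$. By Eq.~(\ref{green}),
\be
W(z)=W(\bar z)^\perp ,
\label{perp}
\ee
where $\perp$ refers to the flux.

The three arguments apply to $B$, with $C$ in place of $K$, with $\ell_+$ and $\ell_-$ exchanged, and with the opposite sign in Eq.~(\ref{green}). The asymptotes of the null vectors of $B$ therefore form a subspace $L_0=L_0^\perp$. A subspace with this property is called Lagrangian. Its existence shows that the flux has equally many positive and negative directions. This defines the number of couplings through
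\[
\dim X=2d .
\]
The Lagrangian subspaces are the graphs of unitary maps from the positive to the negative directions. They form a compact manifold diffeomorphic to $U(d)$.

\medskip
{\it Renormalized Hamiltonians.} Observe that
\be
Qy=0\ \text{ and }\ Ay=Q^*\chi\quad\text{imply}\quad y=0,\ \chi=0 .
\label{uniq}
\ee
Indeed, the third rows give $\sigma=0$, and the second rows make $\tau$ constant. The first rows give $\alpha\tau_n=E_n^{-1/2}\chi_n\to0$, so $\tau=0$. Finally, $Q^*$ is injective.

A null vector of $M(z)$ has $[x,x]=-2\,{\rm Im}\,z\,\|Qy\|^2$ by Eq.~(\ref{green}). By Eq.~(\ref{uniq}), this vanishes only for $y=0$. Hence $M(z)$ is injective on $\ell_+$ and, by duality, surjective on $\ell_-$. Also, the flux is definite on $W(z)$ and on $W(\bar z)$, so each has dimension at most $d$. By Eq.~(\ref{perp}) each has dimension $d$, and
\be
X=W(z)\oplus L\quad\text{for every Lagrangian }L .
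\label{split}
\ee
For $f\in\ell_+$, the equation $M(z)y=f$ thus has exactly one solution with asymptote in $L$. The solution operator is smooth in $L$, and by compactness it is bounded uniformly in $L$.

Define $H[L]\,Qy=\chi$ whenever $y$ has its asymptote in $L$ and $Ay=Q^*\chi$ with normalizable $\chi$. Equation (\ref{uniq}) makes this consistent, and Eq.~(\ref{green}) makes it symmetric. Solving $M(z)y=Q^*\chi$ shows that $H[L]-z$ is surjective for all non-real $z$. So $H[L]$ is self-adjoint, and its resolvent is smooth in $L$.

Different $L$ give different operators. Since $X=W(i)\oplus W(-i)$, each $x\in L$ is the asymptote of some $y$ with $Ay$ in the range of $Q^*$. By Eq.~(\ref{uniq}), $Qy$ determines such a $y$. The domain of $H[L]$ therefore determines $L$.

\medskip
{\it Running couplings.} The null space of $B$ in $\ell_+$ has finite dimension. A null vector with $\phi=\sigma=0$ vanishes, by the first row of Eq.~(\ref{T}). We can therefore choose coordinates $\xi=U^*y$ on this null space that involve only the $v_n$ in some finite number $n_0$ of top shells. These are the functionals in Eq.~(\ref{ct}).

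The regulator is called admissible when $B$ has no decaying null vector, that is, none in $\ell_-$. Injectivity of a Fredholm operator is an open condition. To see that it is dense, suppose $(B+t_kUU^*)y_k=0$ with real $t_k\to0$, $t_k\ne0$, and $\|y_k\|_-=1$. Since $B$ is Fredholm, a subsequence converges to a decaying null vector $y\ne0$ of $B$. Then $0=\la y,By_k\ra=-t_k\la U^*y,U^*y_k\ra$, and in the limit $U^*y=0$, a contradiction. Thus $C+tUU^*$ is admissible for all small $t\neq0$.

For admissible $C$, the null space has dimension $d$, and $B$ is surjective on $\ell_+$. For any $\xi,\zeta\in\mathbb C^d$ there is then a unique $y$ with
\be
By=-U\zeta,\qquad U^*y=\xi .
\label{coord}
\ee
Green's identity gives $[x,x']=i(\xi^*\zeta'-\zeta^*\xi')$ for the asymptotes. This form is nondegenerate, so $(\xi,\zeta)$ are coordinates on $X$. The counterterm changes $B$ into $B_\gamma=B+U\gamma U^*$. The null vectors of $B_\gamma$ have asymptotes filling the Lagrangian subspace
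\[
L(\gamma)=\{(\xi,\zeta):\ \zeta=\gamma\xi\}.
\]
When the cutoff is placed at $N$, this subspace becomes $S^NL(\gamma)$. Write $S$ in $d\times d$ blocks in these coordinates. Then $S^NL(\gamma_N)$ is independent of $N$ precisely when
\be
\gamma_{N-1}=(S_{21}+S_{22}\gamma_N)(S_{11}+S_{12}\gamma_N)^{-1}.
\label{rg}
\ee
This is the RG equation. As in Ref.~\cite{GW02}, its solutions can become arbitrarily large or pass through infinity. That is why Eq.~(\ref{main}) has to be uniform in $\gamma$.

\medskip
{\it Removal of the cutoff.} Fix a non-real $z$ and shift $B_\gamma$, $C$, and $U$ so that they end at site $N>n_0$. The sign $\lesssim$ will denote an inequality up to a factor polynomial in $N$ and independent of $\gamma$. For example, $\|S^{\pm N}\|\lesssim1$ on $X$. Take sources $f_1$ on $n\ge0$ and $f_2$ on $n\le N$, and put
\[
F=\|f_1\|_++e^{\delta N}\|f_2\|_- .
\]

We first solve the two half-line problems with a common asymptote. The solution of $By=f_2$ with $U^*y=0$ solves $B_\gamma y=f_2$ for every $\gamma$. Its asymptote $x_2$ has $\|x_2\|\lesssim F$. By Eq.~(\ref{split}), $M(z)y_1=f_1$ has a solution with asymptote $x\in x_2+S^NL(\gamma)$, with bounds uniform in $\gamma$. Now add to $y$ the null vector of $B_\gamma$ with asymptote $x-x_2$. Its coordinates in Eq.~(\ref{coord}) are those of $S^{-N}(x-x_2)$, so its size is also controlled independently of $\gamma$. The result is a pair
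\[
y_1=\Theta x+u_1,\qquad y_2=P_Nx+u_2,
\]
linear in the sources, with
\[
M(z)y_1=f_1,\qquad B_\gamma y_2=f_2,\qquad \|x\|+\|u_1\|_++e^{\delta N}\|u_2\|_-\lesssim F .
\]

Let $\Pi=\Theta P_N$, and let $u_1'$ be the part of $u_1$ on $n>N-n_0$. Join the two solutions into
\[
\tilde y=\Pi(x+u_2)+u_1-u_1' .
\]
This vector agrees with $y_2$ on the support of $U$, and its unweighted norm obeys $\|\tilde y\|\lesssim F$. Since $Tx=0$ and $\Pi=\Theta+P_N-1$, one has $T\Pi x=T\Theta x+TP_Nx$. Substitution gives
\begin{align}
M_N\tilde y-P_Nf_1-\Pi f_2={}&-\Pi T(\Theta'u_2+u_1')+P_NK(\tilde y-y_1)\nonumber\\
&+\Pi C(\Pi\tilde y-y_2)+C'\tilde y .
\label{resid}
\end{align}
Here $C'$ is the part of the regulator that involves site $0$, and $\|C'\|=O(e^{-\epsilon N})$. The matrix $\gamma$ does not appear on the right side.

Each of the four terms has norm $\lesssim e^{-\delta N}F$. For the first and the last, this follows directly from the bounds above. For the other two, use $\|Ku\|\le c\|u\|_-$ and $\|Cu\|\le c\,e^{-\delta N}\|u\|_+$, together with
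\begin{align}
\|\tilde y-y_1\|_-&=\|\Theta u_2-u_1'-(1-P_N)x\|_-\lesssim e^{-\delta N}F,\label{diff}\\
\|\Pi\tilde y-y_2\|_+&=\|\Theta(u_1-u_1')-\Theta'(x+u_2)\|_+\lesssim F .\nonumber
\end{align}

We apply this estimate twice. First, split an arbitrary source $f$ on sites $0,\dots,N$ into its parts $f_1$ below and $f_2$ above $N/2$. Then $F\le2e^{\delta N/2}\|f\|$, and the residual (\ref{resid}) is $\lesssim e^{-\delta N/2}\|f\|$. For large $N$, a Neumann series gives an exact right inverse of $M_N$ with norm $\lesssim e^{\delta N/2}$.

Second, take $f_1=Q^*\chi$ and $f_2=0$, so that $F\le c\|\chi\|$ and
\[
Qy_1=(H[S^NL(\gamma)]-z)^{-1}\chi .
\]
Removing the residual with the right inverse changes $\tilde y$ by $\lesssim e^{-\delta N/2}\|\chi\|$ and produces an exact solution of $M_Ny=P_NQ^*\chi$. Together with Eq.~(\ref{diff}), this gives $\|Qy-Qy_1\|\lesssim e^{-\delta N/2}\|\chi\|$. Equation (\ref{main}) follows for every $\kappa<\delta/(2\ln b)$, since for bounded $N$ it is trivial. This proves (i).

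Finite solutions of Eq.~(\ref{rg}) therefore remove the cutoff with a power error. The subspaces $L(\gamma)$ are dense among the Lagrangian subspaces, so every $H[L]$ is a limit of operators $H_N(\gamma_N)$. If $V$ shifts physical states up by one shell, then $H_{N+1}(\gamma)=bVH_N(\gamma)V^{-1}$, and in the limit
\be
H[SL]=b\,VH[L]V^{-1}.
\label{scale}
\ee
The fixed points of $S$ are thus exactly the $H[L]$ that keep the scaling symmetry.

\medskip
{\it Behavior after many steps.} Write $S=S_eS_u$ on $X$, where $S_e$ multiplies $X_j$ by $e^{i\theta_j}$ and $S_u-1$ is nilpotent. The factors commute. Both preserve the flux, since the $X_j$ are mutually orthogonal.

Represent $L$ by the exterior product of a basis. The exterior product representing $S_u^NL$ is a polynomial in $N$, and its direction converges to that of the leading coefficient with error $O(1/N)$. The limit represents a Lagrangian subspace $L_*$, because these form a closed set. The powers of $S_e$ are bounded, so
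\be
{\rm dist}\,(S^NL,\ S_e^NL_*)=O(1/N).
\label{rot}
\ee
The resolvents obey the same estimate, being smooth in $L$. If $S$ is diagonalizable, this error is absent.

The closure $\Gamma$ of the powers of $S_e$ is a closed subgroup of a torus. The limit set $\Gamma L_*$ is the quotient of $\Gamma$ by the stabilizer of $L_*$. It is a compact abelian Lie group with a dense cyclic subgroup, hence of the form $\mathbb T^k\times\mathbb Z_p$, and an RG step acts on it by a translation. This proves the first part of (ii) and excludes strange attractors. The trajectories called chaotic in Ref.~\cite{GW04} are irrational rotations, with $k=1$.

\medskip
{\it Fixed points.} If $SL=L$, then $L$ is the sum of the spaces $L\cap X_j$. The flux vanishes on each of them, so $\dim(L\cap X_j)\le\frac12\dim X_j$. Since $\dim L=d$, equality holds for every $j$. This forces all the signatures (\ref{sig}) to vanish, and $\nu$ is constant away from the $\theta_j$.

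Conversely, let $X_j$ have signature zero. Choose a maximal $S$-invariant subspace $I\subset X_j$ on which the flux vanishes. On $I^\perp/I$, taken inside $X_j$, the flux is nondegenerate with signature zero, and $S_u$ acts as a unipotent isometry. Suppose this quotient is not zero. If $S_u=1$ on it, any vector of zero flux enlarges $I$. Otherwise, the range and the kernel of the nilpotent map $S_u-1$ share a nonzero vector. They are mutually orthogonal, so this vector has zero flux and again enlarges $I$. Hence $I=I^\perp$. The sum of these subspaces over $j$ is a fixed point, which proves the criterion in (iii).

If $h\ne0$, the pole in Eq.~(\ref{a}) gives $\nu\ge1$ near at least one end of the interval $(0,2\pi)$. There is consequently no fixed point as soon as $a(\theta)$ is positive definite somewhere. For any $\cal K$, this happens at $\theta=\pi$ if $\sum_k\|r_k\|<1$. For ${\cal K}=\mathbb C$ it always happens near the other end, which completes (iii).

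\medskip
{\it Bound states.} Fix $\gamma$ and $\mu>0$, and let ${\cal N}_N$ be the number of eigenvalues of $H_N(\gamma)$ below $-\mu$. In the form of $M_N$ at $z=-\mu$, write $\sigma_n$ as the sum in Eq.~(\ref{sigma}) plus a new variable $\eta_n$, with $\eta_0=0$. Then $\tau$ enters only through $-2\,{\rm Re}\sum_n\tau_n^*(\eta_n-\eta_{n-1})$. This pairing is nondegenerate, so a linear shift of $\tau$ absorbs all other terms containing $\eta$. By Eq.~(\ref{form}), $M_N$ has ${\cal N}_N+\rho N$ negative directions.

The same is true of $Z^{-1/2}M_NZ^{-1/2}$. Compare this operator with $1\oplus T^{\rm per}$, where $T^{\rm per}$ is $T$ wrapped on a ring of $N$ sites. The difference consists of compact blocks whose norms fall exponentially away from the two ends. For any $t>0$, it is therefore an operator of norm below $t$ plus one of rank bounded independently of $N$. By the min-max principle, ${\cal N}_N+\rho N$ lies, up to a constant, between the numbers of eigenvalues of $T^{\rm per}$ below $-t$ and below $t$.

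The eigenvalues of $T^{\rm per}$ are those of $T(2\pi k/N)$, $k=1,\dots,N$. For small $t$, $T(\theta)$ has spectrum in $[-t,t]$ only near the $\theta_j$, and the number of its eigenvalues below $1/2$ is bounded. Letting $N\to\infty$ and then $t\to0$ gives
\be
{\cal N}_N/N\to\bar\nu .
\label{count}
\ee

By scaling, ${\cal N}_N-{\cal N}_{N-p}$ is the number of eigenvalues of $H_N(\gamma)$ in $[-b^p\mu,-\mu)$. Suppose the resolvents converge in norm as $N$ grows in steps of $p$. The limit differs from the free resolvent by a compact operator, so its spectrum at negative energies is discrete. Choose $\mu$ so that the endpoints avoid this spectrum. The spectral projectors then converge in norm, and their ranks become constant. By Eq.~(\ref{count}), the constant is $p\bar\nu$. This proves (iv), and Eq.~(\ref{scale}) arranges the bound states into $p\bar\nu$ geometric sequences with quotient $b^p$.

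The counting did not use admissibility. For ${\cal K}=\mathbb C$ and $h\ne0$ one has $0<\bar\nu<1$, which is incompatible with $p=1$. In this case no fixed regulator $C$, admissible or not, makes the resolvents converge in norm.

\section{Analytic examples}
\label{sec:ex}

Let ${\cal K}=\mathbb C$ and $C=0$. Coburn's argument for Toeplitz operators \cite{Cob} shows that this cutoff is admissible. Denote the bracket in Eq.~(\ref{H}) by $t_{m-n}$. A decaying null vector of $B$ gives an exponentially decaying $\phi$, supported on $n\le0$, with $\sum_nt_{m-n}\phi_n=0$ for $m\le0$. The sums $\sum_{m,n}\bar\phi_{m+k}t_{m-n}\phi_n$ then vanish for $k\ge0$, and by Hermiticity for all $k$. Taking the Fourier transform gives $a(\theta)|\hat\phi(\theta)|^2=0$ for $\theta\ne0$. Hence $\phi=0$, and the null vector vanishes.

Now let $h\ne0$, take $\alpha=1$ and $\beta=-g-ih$, and assume that the zeros of $a$ in $(0,2\pi)$ are simple. Their number is odd, since $a$ runs between infinities of opposite sign. The determinant $\det T(\theta)=-|1-w|^2a(\theta)$ has one more simple zero, at $\theta_0=0$. So the zeros of $a$ can be labeled $\theta_1,\dots,\theta_{2d-1}$, and $S$ is diagonal with eigenvalues $w_j=e^{i\theta_j}$.

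We compute $L(0)$ by factorization, regarding all functions as functions of $w$. Define $D(w)$ by
\[
(1-w)\,a=D(w)\,w^{1-d}\prod_{j=1}^{2d-1}(w-w_j).
\]
On the unit circle, $D$ is a constant times a real analytic function without zeros. Splitting the Laurent series of $\ln D$ gives $D=D_+D_-$. Here $D_+$ is analytic and nonzero for $|w|\le1$, and $D_-$ for $|w|\ge1$, including infinity.

Let $y$ be a null vector of $B$, extended by zero to $n\ge1$. Then $Ty$ is supported on $n\ge1$ and decays exponentially, and its second row vanishes identically. Eliminating $\sigma$ and $\tau$ shows that $(1-w)a\hat\phi$ continues analytically to a disk of radius larger than $1$ and vanishes at $w=0$. In the equality
\[
q(w)\equiv w^{-d}D_-\,\hat\phi\prod_{j=1}^{2d-1}(w-w_j)=\frac{(1-w)\,a\,\hat\phi}{w\,D_+},
\]
the first expression is analytic for $|w|>1$ and is $O(w^{d-1})$ at infinity. The second is analytic on a neighborhood of the closed unit disk. So $q$ is a polynomial of degree less than $d$. If $q=0$, then $\phi$, $\tau$, and $\sigma$ vanish in turn. Since the null space has dimension $d$, every such polynomial occurs.

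The amplitude of the mode $w_j^{-n}$ in $y$ is read from the pole of $\hat\phi$ at $w_j$ for $j\ge1$. For $j=0$ it is read from the pole of $\hat\tau=\bar\beta\hat\phi/(1-w^{-1})$ at $w=1$. Therefore, with nonzero constants $c_j$,
\be
L(0)=\left\{\big(c_0q(w_0),\dots,c_{2d-1}q(w_{2d-1})\big):\ \deg q<d\right\}.
\ee
By Lagrange interpolation, this is the graph of a $d\times d$ matrix with no zero entries, which maps the first $d$ amplitudes to the last $d$. A diagonal matrix preserves such a graph only if it is a multiple of the identity. Since $w_0=1$, the stabilizer of $L(0)$ in $\Gamma$ is trivial.

It follows that the limit set of the bare Hamiltonians (\ref{H}) is homeomorphic to the whole group
\be
\Gamma=\text{closure of }\{(N\theta_1,\dots,N\theta_{2d-1})\ {\rm mod}\ 2\pi:\ N\in\mathbb Z\},
\label{Gamma}
\ee
and it is approached with a power of $\Lambda$. It is a finite cycle exactly when all $\theta_j/2\pi$ are rational. The period is then their least common denominator.

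Any odd number of distinct angles in $(0,2\pi)$ can be prescribed. The function
\be
a(\theta)=\frac{1}{\sin(\theta/2)}\prod_{j=1}^{2d-1}\sin\frac{\theta_j-\theta}{2}
\ee
has the form (\ref{a}), with $h=\prod_j\sin(\theta_j/2)$ and $r_k=0$ for $|k|\ge d$. To obtain a nontrivial group $\mathbb T^k\times\mathbb Z_p$, take $k$ angles that together with $2\pi$ are rationally independent, and include $2\pi/p$ if $p>1$. If the number of angles is even, add twice the first one. The trivial group is given by the free Hamiltonian. This completes the proof of (ii).

The model of Ref.~\cite{GW02} is recovered with $r=g=0$, $\xi=\sigma_N$, and $\gamma=-g_N$. The coordinates (\ref{coord}) are $(\xi,\zeta)=(\sigma_0,\tau_1)$. Equations (\ref{T}) and (\ref{rg}) give
\[
S=\frac1{1+ih}\begin{pmatrix}1&1\\-h^2&1\end{pmatrix},\qquad g_{N-1}=\frac{g_N+h^2}{1-g_N},
\]
which is the known recursion. For $h=\tan(\pi/p)$, the symbol is negative on an arc of length $2\pi/p$. Statement (iv) then gives the one bound state per cycle observed there.

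A coupling between neighboring shells already changes this pattern. For $r_{\pm1}=1/2$, with all other $r_k$ zero,
\[
a(\theta)=(h+\sin\theta)\cot(\theta/2).
\]
For $0<h<1$ there are three zeros, and $\gamma$ is a $2\times2$ matrix. For every $h>1$ the period is locked at $2$. Table 1 lists the exact results.

\begin{center}
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$r_{\pm1}$ & $h$ & zeros of $a$ & limit set & bound states\\
\hline
$0$ & $\tan(\pi/5)$ & $8\pi/5$ & 5-cycle & 1 per cycle\\
$1/2$ & $\sqrt3/2$ & $\pi,\ 4\pi/3,\ 5\pi/3$ & 6-cycle & 2 per cycle\\
$1/2$ & $\sin\vartheta$ & $\pi,\ \pi+\vartheta,\ 2\pi-\vartheta$ & $\mathbb T\times\mathbb Z_2$ & $\vartheta/\pi$ per shell\\
$1/2$ & $>1$ & $\pi$ & 2-cycle & 1 per cycle\\
\hline
\end{tabular}}
\vskip.05in
\parbox{13cm}{\footnotesize{\bf Table 1.} Consequences of Eqs.~(\ref{nubar}) and (\ref{Gamma}), valid for all $b>1$ and all $g$. In the third row, $0<\vartheta<\pi/2$ and $\vartheta/\pi$ is irrational.}
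\end{center}

Continuous energies require no discretization. With $s=\ln E$, consider the kernel
\[
H(s,s')=e^{s/2}\left[\delta(s-s')-g-ih\,\sgn(s-s')+r(s-s')\right]e^{s'/2},
\]
where $r(-s)=\overline{r(s)}$ and $|r(s)|e^{\epsilon|s|}$ is integrable for some $\epsilon>0$. The continuum version of the model of Ref.~\cite{GW02} has $r=0$. The inverse-square potential in the partial wave $l$ has $g=h=0$ and $r(s)\propto e^{-(2l+1)|s|/4}$.

Cutting the $s$ axis into intervals of length $\ln b$ gives Eq.~(\ref{H}) exactly, with $\cal K$ the space $L^2$ of one interval. The sign kernel within a shell is compact and is counted in $r_0$. The sharp cutoff is admissible by the argument that opens this section, with real shifts $k$. Plane waves diagonalize $a(\theta)$, with eigenvalues
\[
1+\frac{2h}{\omega}+\int r(s)e^{i\omega s}ds,\qquad \omega\ln b\in\theta+2\pi\mathbb Z .
\]
This function is analytic for real $\omega\ne0$ and tends to $1$ at large $|\omega|$, so the invertibility assumption holds. For all $b$ close enough to $1$, $a(\pi)$ is positive definite. Thus $h\ne0$ excludes scale-invariant limits in the continuum as well, for every $r$.

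\section{Conclusion}
\label{sec:c}

For single-channel Hamiltonians of the form (\ref{H}), the question of Ref.~\cite{GW02} has an affirmative answer, provided that quasi-periodic motion is counted together with cycles. Fixed points are confined to the hyperplane $h=0$ in an infinite-dimensional space of interactions. The reason is that $h$ gives the symbol a pole, the pole forces a change of sign, and no interaction that falls off with the energy ratio can undo it. With any number of channels, the function $\nu(\theta)$ decides whether a fixed point exists and counts the bound states. Nothing more complicated than a rotation on a torus survives at large cutoffs.

The analysis has definite limits. It does not classify trajectories for regulators tuned to bind a zero-energy solution, for which relevant operators can enter. It assumes that $g$ and $h$ have finite rank and that the $r_k$ are compact, so it does not cover the full three-body problem or field theories. A chaotic trajectory in a scale-invariant quantum theory, if there is one, has to be sought outside the assumptions made here.

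\end{document}
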